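\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\begin{center}
{\Large\bf Gaussian and Multiquadric Interpolation of Rough Functions:\\[1mm]
Optimal Shape Parameters and Approximation Orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}{\large\bf Abstract}\end{flushleft}
The native spaces of the Gaussian and the multiquadrics contain only
analytic functions, so the classical error estimates for these basic
functions miss most of the functions to which they are applied. We
study the error for functions of finite smoothness, on quasi-uniform
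scattered points in a bounded Lipschitz domain, and bound it above and
below in terms of the shape parameter. For the Gaussian, the best width
is of order $h\sqrt{\log(1/h)}$, where $h$ is the fill-distance. It gives
an algebraic rate on every H\"older class, but no width avoids the loss
of a fixed fraction of the order. On a regular grid in the
$d$-dimensional cube, the best order for smoothness $s$ is exactly
$s/(2d+1)$, and we find the best width with its leading constant. We also
prove that stationary multilevel interpolation, with a small enough
refinement ratio, recovers the full order for Gaussians and multiquadrics
alike.

\section{INTRODUCTION}

Let $\Omega$ be a bounded Lipschitz domain in $\R^d$ and let $\A$ be a
finite subset of $\overline\Omega$. A {\it basic function} $\psi$ and a
{\it shape parameter} $\sigma>0$ determine an interpolant
\begin{equation}\label{form}
(Sf)(x)=\sum_{a\in\A}\mu_a\,\psi\Bigl(\frac{x-a}{\sigma}\Bigr)+P(x).
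\end{equation}
Here $P$ belongs to the space $\Pi_{k-1}$ of polynomials of degree less
than $k$, the functional $\sum\mu_a\delta_a$ annihilates $\Pi_{k-1}$, and
$Sf=f$ on $\A$. We are concerned with the {\it Gaussian}
\[
\psi(x)=e^{-\abs{x}^2/2},\qquad k=0,\qquad \alpha=2,
\]
and with the {\it multiquadrics}, which include the inverse multiquadrics,
\[
\psi(x)=(-1)^k(1+\abs{x}^2)^\beta,\quad
\beta\in\R\setminus\{0,1,2,\dots\},\qquad
k=\max\{0,\lceil\beta\rceil\},\qquad\alpha=1.
\]
The exponent $\alpha$ records how fast the Fourier transform of $\psi$
decays. Let $h=\sup_{x\in\Omega}\min_{a\in\A}\abs{x-a}$ be the
{\it fill-distance}. We fix $\rho\ge1$ and assume that the
{\it mesh-ratio} is at most $\rho$. This means that distinct points of $\A$
are at least $2q$ apart, where $q=h/\rho$. We always take $h\le1$ small
enough for $\A$ to be $\Pi_{k-1}$--unisolvent, so that $Sf$ exists and is
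unique.

The variational theory of such interpolants applies when $f$ lies in the
native space of $\psi$. Brownlee and Light (2004) asked what happens when
$f$ is rougher. For surface splines they proved that
\begin{equation}\label{BL}
\norm{f-Sf}_{L_t(\Omega)}\le C h^{s-\frac d2+\frac dt}\norm{f}_{W^s_2},
\qquad 2\le t\le\infty,
\end{equation}
for every integer $s>d/2$ up to the order of the spline, and they
presented this as a model for other basic functions. Narcowich, Ward and
Wendland (2006) obtained estimates of this kind when the Fourier
transform of $\psi$ decays algebraically. That theory is still being
refined; see Ehring, Vogel and Haasdonk (2025), Wenzel (2026), and
Hangelbroek, Rieger and Wright (2026).

The question is most pressing for Gaussians and multiquadrics. Madych and
Nelson (1992) proved exponential convergence in their native spaces, but
those spaces do not even contain all functions analytic on
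$\overline\Omega$. The answer must also depend on $\sigma$, whose choice is
a long-standing problem in its own right (Larsson and Schaback 2024).

Several partial results are known. On the infinite grid, Gaussians with
$\sigma$ proportional to $h$ leave a small error which does not tend to
zero (Maz'ya and Schmidt 1996), and Beatson and Light (1992) obtained
convergent quasi-interpolants by widening the Gaussian logarithmically.
Gaussian interpolation attains the full Sobolev order on the infinite grid
(Hangelbroek, Madych, Narcowich and Ward 2012) and on certain bi-infinite
sequences in $\R$ (Hamm 2015). Yoon (2001a, 2001b) studied upper bounds for
smooth basic functions, notably multiquadrics, with a shape parameter tied
to $h$. On an interval, the Runge phenomenon for analytic $f$ was studied by
Platte and Driscoll (2005), Boyd (2010) and Platte (2011). We know of no
two-sided estimate for rough functions on a bounded domain. It turns out
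that the boundary changes the answer.

We measure the error by
\[
E(\sigma)=\sup\bigl\{\norm{f-Sf}_{L_p(\Omega)}:
\norm{f}_{W^s_p(\R^d)}\le1\bigr\}
\]
in the following two cases:
\begin{itemize}
\item[(I)] $p=2$, $s>d/2$, and $\psi$ is the Gaussian or a multiquadric;
\item[(II)] $p=\infty$, $s>0$, and $\psi$ is the Gaussian.
\end{itemize}
The smoothness $s$ is real, $W^s_2$ is the Sobolev space, and $W^s_\infty$
is the H\"older space (with Lipschitz derivatives of order $s-1$ when $s$
is an integer). By the extension theorem, it makes no difference whether
$f$ is given on $\Omega$ or on $\R^d$. Everything is governed by the number
\[
n=(\sigma/h)^\alpha .
\]

For the Gaussian we prove that
\begin{equation}\label{two}
c_s\bigl(e^{-Cn}+h^se^{cn}\bigr)\le E(\sigma)\le
C_s\bigl(e^{-cn}+h^se^{Cn}\bigr),\qquad C\le n\le c/h,
\end{equation}
with $c$ and $C$ independent of $s$, and that convergence fails outside
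this range. Hence the best shape parameter is of order
$h\sqrt{\log(1/h)}$. The best approximation order lies between $\theta_1s$
and $\theta_2s$, where $0<\theta_1\le\theta_2<1$. In particular,
\eqref{BL} is false for the Gaussian on every domain, for every family of
points of bounded mesh-ratio, and for every choice of shape parameters.
Multiquadrics behave in the same way for large $s$, with $\sigma$ of order
$h\log(1/h)$. These statements are collected in Theorem~\ref{best}.

For the grid of spacing $1/N$ in the unit cube we find the constants.
Theorem~\ref{cube} shows that, in case (II),
\[
\inf_{\sigma>0}E(\sigma)=N^{-\frac{s}{2d+1}}(\log N)^{O(1)},
\qquad
\sigma_{\rm opt}\sim\frac{1}{\pi N}\sqrt{\frac{12\,s\log N}{2d+1}} .
\]

The lost order can be recovered. The multilevel method of Floater and Iske
(1996) interpolates successive residuals on finer and finer sets, keeping
$\sigma/h$ fixed. Wendland (2010) proved its convergence for basic functions
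of finite smoothness. For Gaussians there is numerical evidence
(Georgoulis, Levesley and Subhan 2013) and an analysis of a periodic
convolution model (Hubbert and Levesley 2019). Theorem~\ref{multi} shows
that, with Gaussians or multiquadrics on scattered points, this method
satisfies \eqref{BL} with no loss. With Gaussians it converges uniformly for
every continuous function. The same argument gives exponential convergence
of ordinary interpolation, with a suitable $\sigma$, for every function
analytic on $\overline\Omega$ (Theorem~\ref{upper}).

We end with some notation. The positive constants $c$ and $C$ may change
from line to line and depend only on $\Omega$, $\psi$ and $\rho$. A letter
subscript, as in $C_s$, indicates a further dependence. The Fourier
transform is the unitary one. A function has {\it bandwidth} $\lambda$ if
its Fourier transform is supported in $\abs{\xi}\le\lambda$. We write
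$\norm{\cdot}_p$ for the norm of $L_p(\R^d)$ and $\norm{\cdot}_{\ell_p}$
for the $\ell_p$-norm over $\A$. For integers $j,r\ge0$ we put
\[
\abs{f}_{j,p}=\max_{\abs{\gamma}=j}\norm{D^\gamma f}_p,\qquad
\norm{f}_{r,h}=\max_{0\le j\le r}h^j\abs{f}_{j,p},
\]
and $\norm{f}_{r,h,\Omega}$ is the infimum of $\norm{g}_{r,h}$ over all $g$
which agree with $f$ on $\Omega$. The value of $p\in\{2,\infty\}$ will be
clear from the context.

\section{EXTENSION AND LOCALISATION THEORY}

We shall use derivatives of an order $r$ proportional to $n$. The purpose
of this section is to provide estimates whose constants grow no faster
than $C^r$. We start with three standard facts.

First, let $Q$ be a cube with centre $x_Q$ and side $\ell$. Expansion in
Legendre polynomials shows that, for $P\in\Pi_m$ and $z\in\mathbb C^d$,
\begin{equation}\label{growth}
\abs{P(z)}\le\Bigl(C_d\bigl(1+\abs{z-x_Q}/\ell\bigr)\Bigr)^m\,
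\ell^{-d}\int_Q\abs{P}.
\end{equation}

Second, given a compact set, $R>0$ and $r\ge1$, there is a smooth function
$\eta$ which equals one on the set, vanishes outside its
$R$-neighbourhood, and satisfies
\begin{equation}\label{cut}
\abs{D^\gamma\eta}\le(Cr/R)^{\abs{\gamma}},\qquad\abs{\gamma}\le r.
\end{equation}
This is Ehrenpreis's cut-off. It is obtained by convolving the indicator of
the $R/2$-neighbourhood with $r$ mollifiers of radius $R/(2r)$.

Third, let $T_\lambda$ be the Fourier multiplier $\omega(\xi/\lambda)$,
where $\omega$ is a fixed smooth radial function, equal to one for
$\abs{\xi}\le1/2$ and to zero for $\abs{\xi}\ge1$. Then
$\norm{T_\lambda f}_p\le C\norm{f}_p$. Every $g$ of bandwidth $\lambda$
satisfies Bernstein's inequality $\abs{g}_{j,p}\le\lambda^j\norm{g}_p$. Put
$[g]=\norm{g}_p+h^{d/p}\norm{g}_{\ell_p}$. For $\lambda\le1/h$, $r\ge d$ and
$s>d/p$ we have
\begin{equation}\label{jackson}
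[f-T_\lambda f]\le(C/\lambda)^r\abs{f}_{r,p},\qquad
[f-T_\lambda f]\le C_s\lambda^{-s}\norm{f}_{W^s_p}.
\end{equation}
These are Jackson's inequalities combined with the Sobolev embedding at
scale $q$. The geometric constant in the first comes from iterating Bohr's
inequality $\norm{g}_p\le C\lambda^{-1}\abs{g}_{1,p}$, valid when
$\widehat g$ vanishes for $\abs{\xi}<\lambda/2$.

\begin{lemma}[Madych and Nelson 1992, Lemma 1]\label{MN}
There is an integer $\gamma_d$ with the following property. Let a cube
$Q\subset\R^d$ be divided into $(\gamma_dr)^d$ congruent subcubes, and let
$Y\subset Q$ contain a point of each. Then
$\sup_Q\abs{P}\le e^{2d\gamma_dr}\sup_Y\abs{P}$ for all $P\in\Pi_{r-1}$.
\end{lemma}

Bounds for functions with many zeros, with explicit dependence on the
order, appear in Madych and Nelson (1992) and Rieger and Zwicknagl (2010).
We need such a bound in the form of an extension theorem.

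\begin{lemma}\label{zeros}
There are $c_0>0$ and $C_0\ge1$ with the following property. Let
$d\le r\le c_0/h$ and $p\in\{2,\infty\}$. If $u$ vanishes on $\A$ and
$\abs{u}_{r,p}<\infty$, then
\[
\norm{u}_{r,h,\Omega}\le(C_0h)^r\abs{u}_{r,p}.
\]
\end{lemma}

\begin{proof}
By the cone property, for $x\in\overline\Omega$ and $R\le c$ the set
$\Omega\cap B(x,R)$ contains a cube $Q$ of side $cR$. Take $R=K_0rh$, where
the constant $K_0\ge1$ is so large that the subcubes in Lemma~\ref{MN} have
side greater than $2h$. Each then contains a point of $\A$. This value of
$R$ is permitted if $c_0$ is small.

Let $B=B(x,2R)$ and $U=\sum_{\abs{\gamma}=r}\abs{D^\gamma u}$. Let
$P\in\Pi_{r-1}$ be the Taylor polynomial of $u$, averaged over all centres
in $B$. Averaging the integral form of the remainder gives
\[
\abs{D^\gamma(u-P)(y)}\le\frac{C^r}{(j-1)!}\int_B\abs{y-z}^{j-d}U(z)\,dz,
\qquad y\in B,\quad j=r-\abs{\gamma}\ge1 .
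\]
Since $(4R)^j/j!\le h^je^{4K_0r}$, the inequalities of Young and H\"older
yield
\[
h^{\abs{\gamma}}\norm{D^\gamma(u-P)}_{L_p(B)}+R^{d/p}\sup_B\abs{u-P}
\le C^rh^r\norm{U}_{L_p(B)},\qquad\abs{\gamma}\le r.
\]
Thus $\abs{P}\le C^rh^rR^{-d/p}\norm{U}_{L_p(B)}$ on $\A\cap Q$. By
Lemma~\ref{MN} and \eqref{growth}, a bound of the same form holds on every
complex polydisc of radius $R$ centred in $B$. We apply Cauchy's estimate
and note that $\gamma!\,R^{-\abs{\gamma}}\le h^{-\abs{\gamma}}$. This gives
\[
h^{\abs{\gamma}}\norm{D^\gamma u}_{L_p(B)}\le C^rh^r\norm{U}_{L_p(B)},
\qquad\abs{\gamma}\le r.
\]
Now let $x$ run through a maximal $R$-separated subset of
$\overline\Omega$. The balls $B$ have bounded overlap and cover the
$R$-neighbourhood of $\overline\Omega$. If $\eta$ is the cut-off
\eqref{cut} for $\overline\Omega$, the Leibniz formula shows that
$\norm{\eta u}_{r,h}\le C^rh^r\abs{u}_{r,p}$.
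\end{proof}

Next we recall the variational theory (Wendland 2005, Chapters 8 and 10).
Away from the origin, the Fourier transform $w$ of $\psi$ is either
$e^{-\abs{\xi}^2/2}$ or a positive multiple of
$\abs{\xi}^{-\beta-d/2}K_{\beta+d/2}(\abs{\xi})$. With $k_0=2k+d$, we have
\begin{equation}\label{w}
c\,e^{-2\abs{\xi}^\alpha}\le w(\xi)\le
C\abs{\xi}^{-2k_0}e^{-\abs{\xi}^\alpha/4}.
\end{equation}
We normalise the native seminorm by
$\abs{v}_\psi^2=\int_{\R^d\setminus\{0\}}
\abs{\widehat v(\xi)}^2/w(\sigma\xi)\,d\xi$. The operator $S$ is an
orthogonal projection for this seminorm. So if $F\in L_2$ has bandwidth
$\lambda$, then
\begin{equation}\label{proj}
\max\{\abs{SF}_\psi,\abs{F-SF}_\psi\}\le\abs{F}_\psi\le
Ce^{(\sigma\lambda)^\alpha}\norm{F}_2 .
\end{equation}

\begin{lemma}\label{deriv}
There is $C_1\ge1$ such that, for $n\ge1$, $r\ge k_0$ and all $v$ in the
native space,
\[
h^r\bigl(\abs{v}_{r,2}+h^{d/2}\abs{v}_{r,\infty}\bigr)\le
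\bigl(C_1(r/n)^{1/\alpha}\bigr)^r\abs{v}_\psi .
\]
\end{lemma}

\begin{proof}
By \eqref{w},
$\abs{\xi}^{2r}w(\xi)\le(Cr)^{2r/\alpha}e^{-\abs{\xi}^\alpha/8}$.
Plancherel's theorem and the Cauchy--Schwarz inequality therefore give
\[
\abs{v}_{r,2}+\sigma^{d/2}\abs{v}_{r,\infty}\le
(C_1r^{1/\alpha}/\sigma)^r\abs{v}_\psi.
\]
It remains to use $\sigma=n^{1/\alpha}h\ge h$.
\end{proof}

The use of band-limited interpolants to leave the native space is due to
Narcowich and Ward (2004). A simple version suffices here.

\begin{lemma}\label{band}
There is $b=b(d)\ge1$ with the following property. Any real data $y$ on a
finite set whose points are at least $q$ apart are interpolated by a real
Schwartz function $g$ of bandwidth $b/q$, with
$\norm{g}_p\le Cq^{d/p}\norm{y}_{\ell_p}$ for $p=2$ and $p=\infty$.
\end{lemma}

\begin{proof}
Fix a real, even Schwartz function $\phi$ of bandwidth one with
$\phi(0)=1$. For large $b$, the off-diagonal absolute row sums of the
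symmetric matrix $(\phi(b(a-a')/q))$ are at most $1/2$. Its inverse then has
norm at most $2$ on $\ell_2$ and $\ell_\infty$. Take $g$ in the span of the
functions $\phi(b(\cdot-a)/q)$.
\end{proof}

We record two consequences. By \eqref{proj},
\begin{equation}\label{data}
\abs{Sy}_\psi\le Ce^{Cn}h^{d/2}\norm{y}_{\ell_2}.
\end{equation}
Also, put $\widetilde\mu(\xi)=\sum\mu_ae^{-ia\xi}$ and let $g$ interpolate
the data $\mu$. Then
$\norm{\mu}_{\ell_2}^2=\sum\mu_ag(a)
=(2\pi)^{-d/2}\int\widehat g\,\overline{\widetilde\mu}$, and so
\begin{equation}\label{ingham}
\norm{\mu}_{\ell_2}^2\le
Ch^d\int_{\abs{\xi}\le b/q}\abs{\widetilde\mu(\xi)}^2\,d\xi .
\end{equation}

For the uniform norm we must know how far the influence of a data value
extends. Although the Gaussian matrix is exponentially ill-conditioned in
$n$, its inverse decays on the short scale $nh$. The proof uses the
exponential conjugation of Combes and Thomas (1973).

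\begin{lemma}\label{local}
Let $\psi$ be the Gaussian and let $G=(\psi((a-a')/\sigma))_{a,a'\in\A}$.
For every $n>0$, the least eigenvalue of $G$ is at least $ce^{-Cn}$. If
$n\ge1$ and $\abs{\gamma}\le n$, then
\begin{equation}\label{decay}
h^{\abs{\gamma}}\abs{(D^\gamma Sy)(x)}\le
e^{Cn}\max_{a\in\A}\,\abs{y_a}e^{-c\abs{x-a}/(nh)},\qquad x\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
Let $n\ge1$. Take a constant $B\ge b\rho$ and a vector $\zeta\in\R^d$ with
$\abs{\zeta}\le1/(Bnh)$, and put
$G^\zeta_{aa'}=e^{\zeta(a-a')}G_{aa'}$. Completing the square shows that,
for real $\mu$,
\[
\mu^TG^\zeta\mu=\frac{\sigma^de^{\sigma^2\abs{\zeta}^2/2}}{(2\pi)^{d/2}}
\int_{\R^d}e^{-\sigma^2\abs{\xi}^2/2}\cos(\sigma^2\zeta\xi)\,
\abs{\widetilde\mu(\xi)}^2\,d\xi .
\]
The cosine exceeds $1/2$ for $\abs{\xi}\le B/h$. By \eqref{ingham}, this
ball contributes at least $ce^{-(b\rho)^2n/2}h^{-d}\norm{\mu}_{\ell_2}^2$ to
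the integral. The rest of the integral has modulus at most
\[
e^{-B^2n/4}\int_{\R^d}e^{-h^2\abs{\xi}^2/4}\abs{\widetilde\mu}^2
=Ce^{-B^2n/4}h^{-d}\sum_{a,a'}\mu_a\mu_{a'}e^{-\abs{a-a'}^2/h^2},
\]
and the last sum is at most $C\norm{\mu}_{\ell_2}^2$. If $B$ is large, it
follows that $\mu^TG^\zeta\mu\ge e^{-Cn}\norm{\mu}_{\ell_2}^2$.

The choice $\zeta=0$ gives the eigenvalue bound for $n\ge1$. For $n<1$, the
matrix $G$ is the entrywise product of the matrix for $n=1$ and a positive
definite matrix with unit diagonal. By Schur's theorem its least eigenvalue
is no smaller than that for $n=1$.

Return to $n\ge1$. The entries $e^{\zeta(a-a')}(G^{-1})_{aa'}$ of
$(G^\zeta)^{-1}$ are bounded by $e^{Cn}$. Choosing $\zeta$ along $a-a'$, we
obtain
\[
\abs{(G^{-1})_{aa'}}\le e^{Cn}e^{-\abs{a-a'}/(Bnh)}.
\]
Cauchy's estimate on a polydisc of radius $nh$ shows that, for
$\abs{\gamma}\le n$,
\[
h^{\abs{\gamma}}\abs{D^\gamma(\psi(x/\sigma))}\le
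e^{dn/2}e^{-\abs{x}^2/(4\sigma^2)}\le e^{Cn}e^{-\abs{x}/h}.
\]
We combine the last two bounds. Summation over the points costs a factor
$Cn^d$, and \eqref{decay} follows.
\end{proof}

\section{ERROR ESTIMATES}

Our plan is to split $f$ at a frequency which is a small multiple of
$1/h$. The low frequencies lie in the native space and are reproduced with
an exponentially small error. The high frequencies are replaced by a
band-limited function with the same values on $\A$. It is important that the
error is then measured with as many derivatives as were required of $f$,
because this allows the estimate to be iterated.

\begin{thm}\label{key}
There are constants $\theta,c_1\in(0,1]$ and $n_0,K\ge1$ with the following
property. Suppose that $n_0\le n\le c_1/h$ and put
$r=\lfloor\theta n\rfloor$. Then, in cases {\rm(I)} and {\rm(II)},
\begin{align}
\norm{Sy}_{r,h,\Omega}&\le K^rh^{d/p}\norm{y}_{\ell_p}
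&&\text{for all data $y$,}\label{stab}\\
\norm{f-Sf}_{r,h,\Omega}&\le e^{-2r}\norm{f}_p+(Kh)^r\abs{f}_{r,p}
&&\text{for all $f\in W^r_p(\R^d)$.}\label{contr}
\end{align}
\end{thm}

\begin{proof}
Choose $\theta$ so that $C_0C_1\theta^{1/\alpha}\le e^{-5}$, and let
$c_1=\min\{c_0,1\}$. We take $n_0$ as large as the argument requires. In
particular $r\ge k_0$ and $n\le2r/\theta$, so any factor $e^{Cn}$ has the
form $C^r$. Lemma~\ref{deriv} gives
\begin{equation}\label{five}
(C_0h)^r\bigl(\abs{v}_{r,2}+h^{d/2}\abs{v}_{r,\infty}\bigr)\le
e^{-5r}\abs{v}_\psi .
\end{equation}

Suppose first that $p=2$. Let $g$ interpolate $y$ as in Lemma~\ref{band}.
Bernstein's inequality gives $\norm{g}_{r,h}\le C^r\norm{g}_2$. By
Lemma~\ref{zeros}, \eqref{five} and \eqref{proj}, we also have
$\norm{g-Sg}_{r,h,\Omega}\le C^r\norm{g}_2$. Since $Sg=Sy$, this proves
\eqref{stab}.

Now put $\lambda=r^{1/\alpha}/\sigma$, so that $c/h\le\lambda\le1/h$. We
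apply \eqref{proj} to $T_\lambda f$, and \eqref{data} and \eqref{jackson} to
$f-T_\lambda f$. The result is
\[
\abs{Sf}_\psi\le Ce^r\norm{f}_2+(Ch)^r\abs{f}_{r,2}.
\]
By \eqref{five}, there is therefore a constant $K_1\ge1$ such that
\begin{equation}\label{star}
(C_0h)^r\bigl(\abs{Sf}_{r,2}+h^{d/2}\abs{Sf}_{r,\infty}\bigr)\le
e^{-3r}\norm{f}_2+(K_1h)^r\abs{f}_{r,2}.
\end{equation}
Lemma~\ref{zeros}, applied to $f-Sf$, now gives \eqref{contr}.

Suppose next that $p=\infty$ and $\psi$ is the Gaussian. Then \eqref{stab}
follows from \eqref{decay}. Put $\lambda=1/(2e^3K_1h)$ and
$f_0=T_\lambda f$. Fix $x\in\R^d$ and $\abs{\gamma}=r$. Let $R=n^3h$, and
let $\eta$ be the cut-off \eqref{cut} for the closed ball of radius $R$
about $x$. For large $n$ its derivatives of each order $j\le r$ are bounded
by $\lambda^j$. Hence
\[
\norm{\eta f_0}_2\le CR^{d/2}\norm{f}_\infty,\qquad
\abs{\eta f_0}_{r,2}\le C(2\lambda)^rR^{d/2}\norm{f}_\infty .
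\]
We use \eqref{star} for $\eta f_0$, \eqref{decay} for $(1-\eta)f_0$, and
\eqref{decay} with \eqref{jackson} for $f-f_0$. Together they give
\[
(C_0h)^r\abs{(D^\gamma Sf)(x)}\le
\bigl(Cn^{3d/2}e^{-3r}+e^{Cn-cn^2}\bigr)\norm{f}_\infty
+(Ch)^r\abs{f}_{r,\infty}.
\]
The bracket is at most $e^{-2r}$ if $n_0$ is large. Since $x$ and $\gamma$
were arbitrary, Lemma~\ref{zeros} again gives \eqref{contr}.
\end{proof}

\begin{thm}\label{upper}
Let $n_0\le n\le c_1/h$. In cases {\rm(I)} and {\rm(II)},
\[
E(\sigma)\le C_s\bigl(e^{-cn}+h^se^{Cn}\bigr).
\]
Suppose that $f$ is holomorphic and bounded by one on the set of points of
$\mathbb C^d$ within distance $\tau\le1$ of $\Omega$. If also
$n\le c\tau/h$, then $\norm{f-Sf}_{L_p(\Omega)}\le Ce^{-cn}$.
\end{thm}

\begin{proof}
Let $\lambda=1/(e^2Kh)$. By \eqref{contr} and Bernstein's inequality, the
interpolation error for $T_\lambda f$ is at most $Ce^{-2r}\norm{f}_p$. By
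\eqref{stab} and \eqref{jackson}, the error for $f-T_\lambda f$ is at most
$C_sK^rh^s\norm{f}_{W^s_p}$. This proves the first assertion.

For the second, let $\eta$ be the cut-off \eqref{cut} for $\overline\Omega$
with $R=\tau/2$. Cauchy's estimates give $\norm{\eta f}_p\le C$ and
$\abs{\eta f}_{r,p}\le(Cr/\tau)^r$. Apply \eqref{contr} to $\eta f$, noting
that $CKhr/\tau\le e^{-2}$ when $n\le c\tau/h$.
\end{proof}

Thus a multiquadric with any fixed $\sigma\le c\tau$ converges at the rate
$e^{-c\sigma/h}$. A Gaussian with $\sigma^2$ a small fixed multiple of
$\tau h$ converges at the rate $e^{-c\tau/h}$. In neither case need $f$
belong to the native space.

We turn to the multilevel method. Let $\A_1,\A_2,\dots$ be sets of
mesh-ratio at most $\rho$, not necessarily nested, with fill-distances
$h_j$. Fix $n$, and let $S_j$ be the interpolation operator on $\A_j$ with
shape parameter $n^{1/\alpha}h_j$. Define
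\[
M_0f=0,\qquad M_jf=M_{j-1}f+S_j(f-M_{j-1}f).
\]
Then $M_jf$ interpolates $f$ on $\A_j$. For the Gaussian,
Lemma~\ref{local} shows that the linear systems have condition numbers
bounded independently of $j$.

\begin{thm}\label{multi}
Let $\nu_0=1/(e^2K)$, a constant independent of $s$ and $n$. Suppose that
$0<\nu\le h_j/h_{j-1}\le\nu_0$ for all $j\ge2$, that
$n_0\le n\le c_1/h_1$, and that $\lfloor\theta n\rfloor>s\log(1/\nu)$. Then
in cases {\rm(I)} and {\rm(II)} there is a constant $C_*$, independent of $j$
and $f$, such that
\[
\norm{f-M_jf}_{L_p(\Omega)}\le C_*h_j^s\norm{f}_{W^s_p}.
\]
In case {\rm(I)} we have, more generally,
\[
\norm{f-M_jf}_{L_t(\Omega)}\le
C_*h_j^{s-\frac d2+\frac dt}\norm{f}_{W^s_2},\qquad 2\le t\le\infty.
\]
For the Gaussian, the operators $M_j$ are uniformly bounded on
$C(\overline\Omega)$, and $M_jf\to f$ uniformly for every
$f\in C(\overline\Omega)$.
\end{thm}

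\begin{proof}
Let $r=\lfloor\theta n\rfloor$. The function $S_jv$ depends only on the
values of $v$ on $\overline\Omega$. So we may apply \eqref{contr} to any
extension of $v$ from $\Omega$, and we obtain
\begin{equation}\label{step}
\norm{v-S_jv}_{r,h_j,\Omega}\le
\bigl(e^{-2r}+(K\nu_0)^r\bigr)\norm{v}_{r,h_{j-1},\Omega}
\le e^{-r}\norm{v}_{r,h_{j-1},\Omega}.
\end{equation}
Let $\norm{f}_{W^s_p}\le1$, and put $f_j=T_{1/h_j}f$ and $v_j=f_j-M_jf$.
For $j\ge2$,
\[
v_j=(v_{j-1}-S_jv_{j-1})+(f_j-f_{j-1})-S_j(f-f_{j-1}).
\]
We estimate the three terms by \eqref{step}, Bernstein's inequality and
\eqref{stab} respectively, and then use \eqref{jackson}. The numbers
$u_j=h_j^{-s}\norm{v_j}_{r,h_j,\Omega}$ are thus seen to satisfy
\[
u_j\le e^{-r}\nu^{-s}u_{j-1}+C_sK^r\nu^{-s},\qquad u_1\le C_sK^rh_1^{-s}.
\]
Since $e^{-r}\nu^{-s}<1$, they are bounded. The first assertion follows
from $f-M_jf=(f-f_j)+v_j$.

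In case (I), the Sobolev embedding gives
$\norm{v_j}_{L_\infty(\Omega)}\le Ch_j^{-d/2}\norm{v_j}_{r,h_j,\Omega}$ and
$\norm{f-f_j}_\infty\le C_sh_j^{s-d/2}$. This settles $t=\infty$, and
H\"older's inequality gives the other values of $t$.

Finally, let $\psi$ be the Gaussian, $p=\infty$, and $f$ a continuous
function on $\R^d$ bounded by one. The recurrence then holds with $s=0$, so
the $M_j$ are uniformly bounded. They converge on smooth functions, and
therefore on all of $C(\overline\Omega)$.
\end{proof}

\section{LOWER BOUNDS}

We now show that both terms of Theorem~\ref{upper} are really present. The
second is caused by the boundary. We shall construct a function which $S$
reproduces very accurately, and which is exponentially smaller on $\A$ than
it is near a certain boundary point. This is the principle behind the
theorem of Platte, Trefethen and Kuijlaars (2011) for equally spaced points
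on an interval. Here the points are scattered in $\R^d$, and the
construction must work on the local scale $nh$.

\begin{thm}\label{unstable}
Let $\psi$ be the Gaussian or a multiquadric, and let $p\in\{2,\infty\}$. If
$\min\{n,1/h\}\ge C$, there are non-zero data $y$ such that
\[
\norm{Sy}_{L_p(\Omega)}\ge e^{c\min\{n,1/h\}}\,h^{d/p}\norm{y}_{\ell_p}.
\]
\end{thm}

\begin{proof}
Fix $\vartheta\le\min\{c_0,1\}$ with
$\vartheta^{-1/\alpha}\ge\max\{e,(C_0C_1)^2\}$, and put
\[
r=\lfloor\vartheta\min\{n,1/h\}\rfloor,\qquad L=(n/r)^{1/\alpha},\qquad
\ell=Lrh=\sigma r^{1-1/\alpha}.
\]
Then $L\ge\vartheta^{-1/\alpha}$. Lemmas~\ref{zeros} and \ref{deriv} give,
for band-limited $F\in L_2$,
\begin{equation}\label{repro}
\norm{F-SF}_{L_\infty(\Omega)}\le L^{-r/2}h^{-d/2}\abs{F}_\psi .
\end{equation}
Let $R=\min\{\ell,1+\operatorname{diam}\Omega\}$. If $n\le1/h$ then
$L\le C$, and otherwise $rh\ge\vartheta/2$. In both cases
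$rh\le R\le Crh$.

After a translation, $0\in\partial\Omega$ and $\Omega\subset\{x_1>0\}$. We
write $z=x/R$ and $t(z)=z_1+\abs{z}^2$. We shall use a large integer $B$ and
a small $\varepsilon>0$, both depending only on $d$. After these we choose
a large odd integer $J$, and finally we assume that $r$ is large. Put
$m=\lfloor\varepsilon r/J\rfloor$.

The points $a\in\A$ with $t(a/R)\le(100/J)^2$ lie in a box with one side
$CR/J^2$ and all other sides $CR/J$. There are at most $CJ^{-d-1}r^d$ of
them. By counting dimensions, some non-zero polynomial $P(z)$ of degree
$D\le CJ^{-1-1/d}r$ vanishes at all of these points. The set
$\Omega\cap B(0,R/(2J^2))$ contains a cube $Q$ of side $cR/J^2$, and we
normalise $P$ so that $\abs{P(x/R)}$ has mean one over $Q$. By
\eqref{growth}, $\abs{P(z)}\le(CJ^2(1+\abs{z}))^D$. Now
$D/m\le C\varepsilon^{-1}J^{-1/d}$. So for large $J$,
\begin{equation}\label{Pb}
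\abs{P(z)}\le2^m\quad(\abs{z}\le2),\qquad
\abs{P(z)}\le2^m(1+\abs{z})^m\quad(z\in\R^d).
\end{equation}

Define a polynomial $U$ of degree $(J-1)/2$ by
$U(6\sin^2\varphi)=\sin(J\varphi)/(J\sin\varphi)$. Then
\begin{equation}\label{Ub}
\abs{U(t)}\le\min\Bigl\{1,\frac{\sqrt6}{J\sqrt t}\Bigr\}\quad(0\le t\le6),
\qquad U(t)\ge0.9\quad(0\le t\le J^{-2}).
\end{equation}
In particular $U(t(z))$ has degree less than $J$ and is bounded by one on
the half-ball $\abs{z}\le2$, $z_1\ge0$. By \eqref{growth} and \eqref{Pb},
there is $C_2=C_2(d)\ge1$ with
\[
\abs{P(z)U(t(z))^m}\le\bigl(C_2(1+\abs{z})\bigr)^{2Jm},\qquad z\in\R^d.
\]
Choose $B$ so that $(C_2(1+u))^2u^{-B}\le1/(20u)$ for $u\ge2$. Choose
$\varepsilon$ so that
$(3C_2e)^{2\varepsilon}e^{(B\varepsilon)^\alpha}\le e^{1/8}$ for
$\alpha=1,2$. With $\sinc u=(\sin u)/u$, set
\[
F(x)=P(z)\,U(t(z))^m\,\bigl(\sinc(\abs{x}/\ell)\bigr)^{BJm}.
\]
We check three properties of $F$.

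{\it It is large on $Q$.} There $t(z)\le J^{-2}$ and
$\abs{x}/\ell\le J^{-2}$. For large $J$ it follows that
$\abs{F}\ge2^{-m}\abs{P}$ on $Q$. So the mean of $\abs{F}$ over $Q$ is at
least $2^{-m}$.

{\it It is small on $\A$.} At a point of $\A$ with $\abs{z}\le2$, either $P$
vanishes, or \eqref{Pb} and \eqref{Ub} give
$\abs{F}\le(2\sqrt6/100)^m\le20^{-m}$. Points with $\abs{z}>2$ occur only if
$R=\ell$, and at these $\abs{F}\le(20\abs{z})^{-Jm}$. Hence
$\norm{F}_{\ell_p}\le Cr^d20^{-m}$.

{\it It is reproduced by $S$.} Since $\abs{z}\le L\abs{x}/\ell$, the choice
of $B$ gives $\norm{F}_2\le C\ell^{d/2}(3C_2L)^{2Jm}$. By the Paley--Wiener
theorem, $F$ has bandwidth
$BJm/\ell\le B\varepsilon r^{1/\alpha}/\sigma$. So \eqref{repro} and
\eqref{proj}, together with $L\ge e$, give
\begin{align*}
\norm{F-SF}_{L_\infty(\Omega)}
&\le C(Lr)^{d/2}L^{-r/2}(3C_2L)^{2\varepsilon r}
e^{(B\varepsilon)^\alpha r}\\
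&\le C(Lr)^{d/2}L^{-3r/8}\le e^{-r/4}\le2^{-m-1}.
\end{align*}

For large $r$ the cube $Q$ has volume at least $h^d$. Therefore
$\norm{SF}_{L_p(\Omega)}\ge2^{-m-1}h^{d/p}$. The data $y=F|_\A$ satisfy the
theorem, because $10^m/(Cr^d)\ge e^{cr}$ for large $r$.
\end{proof}

The first term of Theorem~\ref{upper} is a saturation error. On a grid it
can be read off from Poisson's summation formula. For scattered points we
use band-limited functions with prescribed zeros instead.

\begin{thm}\label{lower}
Let $h$ be sufficiently small. In cases {\rm(I)} and {\rm(II)},
\begin{enumerate}
\item $E(\sigma)\ge c_sh^se^{c\min\{n,1/h\}}$ for all $\sigma>0$;
\item for the Gaussian, $E(\sigma)\ge c_se^{-Cn}$ for all $\sigma>0$;
\item for a multiquadric, $E(\sigma)\ge c_sh^Ce^{-Cn}$ for
$h\le\sigma\le1$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a ball $B_2$ whose closure lies in $\Omega$. For $a\in\A\cap B_2$, the
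point $a^*=a+(q,0,\dots,0)$ is at distance at least $q$ from $\A$. A smooth
bump supported in the open ball $B(a^*,q)$ has interpolant zero. Hence
\begin{equation}\label{triv}
E(\sigma)\ge c_sh^s.
\end{equation}
By means of such bumps centred on $\A$, any data $y$ are interpolated by a
function $f$ with
$\norm{f}_p+h^s\norm{f}_{W^s_p}\le C_sh^{d/p}\norm{y}_{\ell_p}$. So
Theorem~\ref{unstable} and \eqref{triv} give the first assertion.

The other two rest on one identity. Let $\Phi$ be a real band-limited
Schwartz function. If $\psi$ is a multiquadric, assume that $\widehat\Phi$
vanishes near the origin. Define a Schwartz function $\Psi$ by
$\widehat\Psi(\xi)=\widehat\Phi(\xi)/w(\sigma\xi)$. Then every $v$ of the
form \eqref{form} satisfies
\begin{equation}\label{dual}
\int_{\R^d}\Psi v=(2\pi)^{d/2}\sigma^d\sum_{a'\in\A}\mu_{a'}\Phi(a').
\end{equation}
For $a\in\A\cap B_2$ we choose $\Phi=\Phi_a$ as follows, with $\phi$ as in
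the proof of Lemma~\ref{band}. For the Gaussian, that lemma provides $g$
with $g=0$ on $\A$ and $g(a^*)=1$, and we put
\[
\Phi_a(x)=g(x)^2\phi\bigl((x-a^*)/q\bigr)^2 .
\]
For a multiquadric, it provides $g$ with $g(a)=1$ and $g=0$ on the rest of
$\A$, and we put
\[
\Phi_a(x)=g(x)\,\phi\bigl((x-a)/q\bigr)\cos\bigl((b+2)(x_1-a_1)/q\bigr).
\]
By Bernstein's inequality, the functions $\Phi_a(a+q\,\cdot)$ lie in a fixed
bounded subset of the Schwartz space. Their Fourier transforms are supported
in $\abs{\xi}\le2b+3$, and for a multiquadric also in $\abs{\xi}\ge1$. On
these sets, the derivatives of order $j$ of $1/w(\sigma\xi/q)$ are bounded
by $C_je^{Cn}$. For multiquadrics this follows from \eqref{w}, from
$\sigma\ge q$, and from the Bessel function estimate
$\abs{D^\gamma w}\le C_\gamma w$ on $\abs{\xi}\ge1$. Consequently, for every
$m$,
\begin{equation}\label{Psi}
\abs{\Psi_a(x)}\le C_me^{Cn}(1+\abs{x-a}/h)^{-m}.
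\end{equation}

Let $\psi$ be the Gaussian, let $f$ be a fixed test function equal to one on
$\overline\Omega$, and put $v=Sf$. The eigenvalue bound in
Lemma~\ref{local} gives $\norm{v}_\infty\le Ce^{Cn}h^{-d}$. Since $\Phi_a$
vanishes on $\A$ and $w(0)=1$, identity \eqref{dual} shows that
\[
\int\Psi_a(1-v)=\int\Phi_a\ge ch^d.
\]
The last inequality holds because $\Phi_a\ge0$, $\Phi_a(a^*)=1$ and
$\abs{\nabla\Phi_a}\le C/h$. We sum over the points of $\A\cap B_2$, of which
there are at least $ch^{-d}$, and use \eqref{Psi} inside and outside
$\Omega$. This gives
\[
c\le C_me^{Cn}\bigl(\norm{1-v}_{L_1(\Omega)}+h^{m-2d}\bigr).
\]
With $m\ge s+2d$ and \eqref{triv}, the second assertion follows.

Let $\psi$ be a multiquadric and $h\le\sigma\le1$. We write $X\preceq Y$ for
$X\le C_se^{Cn}h^{-C}Y$. Fix a ball $B_1$ with closure in $B_2$, and a
non-zero $f\in C_0^\infty(B_1)$ which vanishes on a ball $B_0\subset B_1$.
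Put $v=Sf$. We have
$\abs{v}_\psi^2=\sigma^{2d}\int w(\sigma\xi)\abs{\widetilde\mu}^2$, so
\eqref{data}, \eqref{ingham} and \eqref{w} give
$\norm{\mu}_{\ell_2}\preceq1$. The polynomial part of $v$ is then
$\preceq1$ on $\A$, and by Lemma~\ref{MN} so are its coefficients. Thus
$\abs{v(x)}\preceq(1+\abs{x})^{2k}$. For $a\in\A\cap B_2$, we deduce from
\eqref{dual} that
\[
\abs{\mu_a}\preceq\Bigl\lvert\int\Psi_af\Bigr\rvert
+\int_\Omega\abs{\Psi_a}\abs{v-f}
+\int_{\R^d\setminus\Omega}\abs{\Psi_av}
\preceq E(\sigma)+h^s\preceq E(\sigma).
\]
Here we used \eqref{Psi}, \eqref{triv}, and the rapid decay of $\widehat f$
on the support of $\widehat\Psi_a$.

Remove from $v$ the terms centred in $B_2$, and call the result $u$. Then
$\norm{u-f}_{L_2(B_1)}\preceq E(\sigma)$. Moreover $u$ is holomorphic, with
$\sup\abs{u}\preceq1$, on a fixed complex neighbourhood of $\overline{B_1}$.
The three-balls inequality for holomorphic functions provides
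$\delta\in(0,1)$, depending only on these fixed sets, such that
\[
\norm{u}_{L_2(B_1)}\le C\norm{u}_{L_2(B_0)}^\delta(\sup\abs{u})^{1-\delta}.
\]
Since $f=0$ on $B_0$, we obtain
$\norm{f}_2\preceq E(\sigma)+E(\sigma)^\delta$. This is the third assertion.
\end{proof}

We have now proved \eqref{two}, and can optimise over the shape parameter.

\begin{thm}\label{best}
There are $0<\theta_1\le\theta_2<1$, depending only on $\Omega$, $\psi$ and
$\rho$, such that the following hold in cases {\rm(I)} and {\rm(II)} as
$h\to0$.
\begin{enumerate}
\item For the Gaussian,
$c_sh^{\theta_2s}\le\inf_{\sigma>0}E(\sigma)\le C_sh^{\theta_1s}$. Every
choice $\sigma=\sigma(h)$ which gives a positive algebraic order satisfies
$\sigma\asymp h\sqrt{\log(1/h)}$.
\item For a multiquadric,
$c_sh^{\theta_2s+C}\le\inf_{\sigma\ge h}E(\sigma)\le C_sh^{\theta_1s}$. For
large $s$, every choice $\sigma\ge h$ with $E(\sigma)=O(h^{\theta_1s})$
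satisfies $\sigma\asymp h\log(1/h)$.
\end{enumerate}
\end{thm}

\begin{proof}
For the upper bounds, take $n=s\log(1/h)/(c+C)$ in Theorem~\ref{upper}. By
the first part of Theorem~\ref{lower}, $E(\sigma)\le1$ forces
$n\le C_s\log(1/h)$. In this range, take the geometric mean of that bound
and the second or third bound of Theorem~\ref{lower}, with weights
$\theta_2=C/(c+C)$ and $1-\theta_2$. This eliminates $n$ and gives the lower
bounds. The second and third parts also show that the stated rates force
$n$ to exceed a positive multiple of $\log(1/h)$.
\end{proof}

For surface splines, a bounded mesh-ratio is the hypothesis that secures the
full order. For the Gaussian it is the cause of the proportional loss. To
see this we use kernel Fekete points (Bos and Maier 2002; Karvonen,
S\"arkk\"a and Tanaka 2021), with which at most $d$ is lost, however large
$s$ may be.

\begin{thm}
In case {\rm(II)}, let $h$ be small, $n=c_1/h$ and $M=\#\A$. Let $\A^*$
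maximise the determinant of the Gaussian matrix among all sets of $M$ points
in $\overline\Omega$. Then the interpolant $S^*f$ on $\A^*$ satisfies
$\norm{f-S^*f}_{L_\infty(\Omega)}\le C_sh^{s-d}\norm{f}_{W^s_\infty}$.
\end{thm}

\begin{proof}
By Cramer's rule, the Cauchy--Schwarz inequality for Gram determinants and
maximality, the Lagrange functions of $\A^*$ are bounded by one on $\Omega$.
By Lemma~\ref{zeros} and \eqref{five}, we have
$\norm{F-SF}_{L_\infty(\Omega)}\le\epsilon\abs{F}_\psi$ on the native space,
where $\epsilon=h^{-d/2}e^{-5r}$.

Let $x\in\Omega\setminus\A^*$. Some combination of the $M+1$ evaluations on
$\A^*\cup\{x\}$, with largest coefficient of modulus one, annihilates the
range of $S$. Its dual norm is at most $(M+1)\epsilon$. Hence the Gram
determinant of these $M+1$ functionals is at most $(M+1)^2\epsilon^2$ times
that of some $M$ of them, and so at most $(M+1)^2\epsilon^2$ times that of
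$\A^*$. This says that $\abs{(F-S^*F)(x)}\le(M+1)\epsilon\abs{F}_\psi$.

We may assume that $f$ is supported in a fixed ball. Take $F=T_\lambda f$
with $\lambda=r^{1/2}/\sigma$. The error for $f$ is then at most
$C_s(M+1)(\epsilon e^r+h^s)\norm{f}_{W^s_\infty}$, and $M\le Ch^{-d}$.
\end{proof}

\section{THE EXACT ORDER ON A CUBE}

In this section we consider case (II) with $\Omega=(0,1)^d$ and
$\A=\{0,1/N,\dots,1\}^d$. We put $\kappa=(\sigma N)^2$, which is a constant
multiple of $n$. Equally spaced Gaussians become weighted polynomials after
an exponential change of variable. Platte and Driscoll (2005) used this
fact, and the resulting Hermite formula, to study analytic functions. We use
it to evaluate both exponentials in \eqref{two}.

\begin{thm}\label{cube}
There is $C_s$ such that, whenever $C_s\le\kappa\le\sqrt N$,
\begin{equation}\label{exact}
\kappa^{-C_s}\le
\frac{E(\sigma)}{e^{-\pi^2\kappa/12}+N^{-s}e^{d\pi^2\kappa/6}}
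\le\kappa^{C_s}.
\end{equation}
Consequently $\inf_{\sigma>0}E(\sigma)=N^{-s/(2d+1)}(\log N)^{O(1)}$. A
choice $\sigma=\sigma(N)$ gives $E(\sigma)=N^{-s/(2d+1)+o(1)}$ if and only if
\[
\sigma^2=(1+o(1))\,\frac{12s}{(2d+1)\pi^2}\,\frac{\log N}{N^2}.
\]
\end{thm}

\begin{proof}
Put $\epsilon=e^{-\pi^2\kappa/12}$. We write $X\approx Y$ when $X/Y$ lies
between $\kappa^{-C}$ and $\kappa^C$, and $X\asymp Y$ when it lies between
two positive constants. We begin in one dimension, and rescale so that the
points are $0,1,\dots,N$. Set
\[
V(z)=e^{-(z^2+z)/(2\kappa)}\prod_{l=0}^N\bigl(1-e^{(z-l)/\kappa}\bigr),
\qquad H(z)=2\kappa\sinh\frac{z}{2\kappa}.
\]
Writing the factors as hyperbolic sines shows that
$\abs{V(N-z)}=\abs{V(z)}$. The function $V(x)/H(x-j)$ is
$e^{-x^2/(2\kappa)}$ times a polynomial of degree $N$ in $e^{x/\kappa}$, so it
lies in the span of the Gaussians $e^{-(x-l)^2/(2\kappa)}$, $0\le l\le N$.
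The Lagrange functions are therefore
\[
\chi_j(x)=\frac{V(x)}{V'(j)H(x-j)}.
\]

{\it The Lebesgue constant.} Let $P_j=\prod_{i=1}^j(1-e^{-i/\kappa})$. For
$0\le x\le N$ we have $\sum_{0\le l\le x}(x-l)=(x^2+x)/2+O(1)$. It follows
that
\[
\abs{V(x)}\asymp\prod_{l=0}^N\bigl(1-e^{-\abs{x-l}/\kappa}\bigr),\qquad
\abs{\chi_j(x)}\asymp\frac{e^{-\abs{x-j}/(2\kappa)}}{P_jP_{N-j}}
\prod_{l\ne j}\bigl(1-e^{-\abs{x-l}/\kappa}\bigr).
\]
Comparison with $\int_0^\infty\log(1-e^{-u})\,du=-\pi^2/6$ gives
$P_\infty\approx\epsilon^2$. Also $P_j\ge P_\infty$ for all $j$, and
$P_j\asymp P_\infty$ for $j\ge\kappa\log\kappa$.

At least $\lfloor N/2\rfloor$ points lie on one side of $x$, and
$N\ge\kappa^2$. So the full product is at most
$P_{\lfloor N/2\rfloor}\le CP_\infty$, and the product with one factor
omitted is at most $C\kappa P_\infty$. At $x=1/2$ both products are at least
$c\kappa^{-2}P_\infty$. With $j_0=\lceil\kappa\log\kappa\rceil$, we conclude
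that
\begin{equation}\label{leb}
\max_{[0,N]}\abs{V}\approx\abs{V(\tfrac12)}\approx\epsilon^2,\qquad
\max_{[0,N]}\sum_j\abs{\chi_j}\approx\abs{\chi_{j_0}(\tfrac12)}
\approx\epsilon^{-2}.
\end{equation}

{\it The error for entire functions.} Let $z_0=-\kappa\log2$. Let $\Gamma$
be the rectangle with vertical sides through $z_0$ and $N-z_0$, and
horizontal sides on $\operatorname{Im}z=\pm\pi\kappa$. For entire $f$ and
$0\le x\le N$, the residue theorem gives
\begin{equation}\label{hermite}
f(x)-(Sf)(x)=\frac{V(x)}{2\pi i}\int_\Gamma\frac{f(z)\,dz}{V(z)H(z-x)}.
\end{equation}
On $\Gamma$ we have
$\abs{H(z-x)}\ge c\kappa e^{\abs{\operatorname{Re}z-x}/(2\kappa)}$, so that
$\int_\Gamma\abs{dz}/\abs{H(z-x)}\le C$. Euler's value
$\operatorname{Li}_2(1/2)=\pi^2/12-(\log2)^2/2$ gives
\[
\log V(z_0)=-\frac\kappa2(\log2)^2
+\kappa\int_0^\infty\log\bigl(1-\tfrac12e^{-u}\bigr)du+O(1)
=-\frac{\pi^2\kappa}{12}+O(1).
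\]
Thus $V(z_0)\asymp\epsilon$. The triangle inequality, applied to each factor
of $V$, shows that
\begin{equation}\label{vert}
\abs{V(z_0+iy)}\ge e^{y^2/(2\kappa)}V(z_0).
\end{equation}
For $z=u\pm i\pi\kappa$ with $z_0\le u\le N$, the factors are
$1+e^{(u-l)/\kappa}\ge\max\{1,e^{(u-l)/\kappa}\}$. There we have
$\abs{V(z)}\ge ce^{\kappa(\pi^2-(\log2)^2)/2}\ge1$. The symmetry of $V$ takes
care of the rest of $\Gamma$. So \eqref{leb} and \eqref{hermite} give
\begin{equation}\label{ent}
\max_{[0,N]}\abs{f-Sf}\le\kappa^C\epsilon\max_\Gamma\abs{f}.
\end{equation}

We claim that this bound is attained by $f=1$ at $x=1/2$. Let
$\Lambda=\log V$ near the left side of $\Gamma$. Comparing sums with
integrals, we find
\begin{align*}
\Lambda'(z_0)&=\log2-\frac1{2\kappa}
-\frac1\kappa\sum_{l=0}^N\frac1{2e^{l/\kappa}-1}=O(1/\kappa),\\
\kappa\Lambda''(z_0)&=-1-\frac1\kappa\sum_{l=0}^N
\frac{2e^{l/\kappa}}{(2e^{l/\kappa}-1)^2}=-2+O(1/\kappa).
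\end{align*}
Also $\Lambda'''=O(\kappa^{-2})$ on that side. Hence
$V(z_0)/V(z_0+i\tau\sqrt\kappa)\to e^{-\tau^2}$ as $\kappa\to\infty$,
uniformly in $N\ge\kappa^2$. By \eqref{vert} this ratio is dominated by
$e^{-\tau^2/2}$. At the same points, $\kappa/H(z-1/2)$ is bounded and tends to
a non-zero constant. By dominated convergence, the left side of $\Gamma$
contributes to the integral in \eqref{hermite} an amount whose modulus is
$\asymp\kappa^{-1/2}\epsilon^{-1}$. The other three sides contribute
$O(1+\epsilon^{-1}e^{-N/(2\kappa)})$, which is negligible. Therefore
\begin{equation}\label{one}
\abs{1-(S1)(\tfrac12)}\approx\epsilon .
\end{equation}

{\it Passage to $d$ dimensions.} The operator $S$ is now the product of the
univariate operators $S^{(i)}$ acting on the separate variables. Let
$\norm{f}_{W^s_\infty}\le1$ and put $f_0=T_{N/\kappa}f$. Then
$\norm{f-f_0}_\infty\le C_s(\kappa/N)^s$. By \eqref{leb}, the interpolation
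error for $f-f_0$ is at most $\kappa^{C_s}N^{-s}\epsilon^{-2d}$.

In the rescaled variables $f_0$ is bounded and has bandwidth $1/\kappa$, so
it is bounded by a constant on $\Gamma^d$. We use the identity
\[
I-S=\sum_{\emptyset\ne J\subset\{1,\dots,d\}}(-1)^{\#J-1}
\prod_{i\in J}(I-S^{(i)})
\]
and apply \eqref{ent} in each variable belonging to $J$. This shows that the
error for $f_0$ is at most $\kappa^C\epsilon$, and proves the upper bound in
\eqref{exact}.

For the lower bound, take first a fixed test function equal to one on the
cube, and evaluate its error at $(1/(2N),0,\dots,0)$. By \eqref{one},
$E(\sigma)\ge\kappa^{-C_s}\epsilon$. Take next a smooth bump of height
$N^{-s}$ and radius $1/(2N)$ centred at $(j_0,\dots,j_0)/N$, and evaluate
its error at $(1,\dots,1)/(2N)$. By \eqref{leb},
$E(\sigma)\ge\kappa^{-C_s}N^{-s}\epsilon^{-2d}$. This completes the proof of
\eqref{exact}.

Outside the range $C_s\le\kappa\le\sqrt N$, Theorem~\ref{lower} shows that
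$E(\sigma)$ is bounded away from zero. Inside it, $E(\sigma)\le1$ forces
$\kappa=O(\log N)$. The terms $\epsilon$ and $N^{-s}\epsilon^{-2d}$ balance
when $\epsilon=N^{-s/(2d+1)}$, that is, when
$\kappa=12s\log N/((2d+1)\pi^2)$. The remaining assertions follow.
\end{proof}

We close by comparing our method with its predecessors. Like Brownlee and
Light, we replace a rough function by a smooth one with the same values on
$\A$. For surface splines this costs only a constant, because the native
norm weights all frequencies of order $1/h$ comparably. Here the frequencies
$c/h$ and $C/h$ receive exponentially different weights, and
Theorem~\ref{unstable} shows that on a bounded domain an exponential cost
cannot be avoided. The use of level-dependent norms in
Theorem~\ref{multi} follows Wendland (2010). What is new there is that the
order $r$ of the norm grows with the shape parameter, and that
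Lemma~\ref{zeros} extends the residual with a constant only geometric in
$r$. This is why one refinement ratio serves for every $s$.

Some questions remain. We have identified the exact order only for the
Gaussian on a grid in a cube. We have not obtained the H\"older estimates
of case (II) for multiquadrics. Finally, $\nu_0$ is small, and we do not know
whether Theorem~\ref{multi} holds when the fill-distance is merely halved at
each level.

\section*{REFERENCES}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}\small
\item Beatson, R.~K. and Light, W.~A. (1992). Quasi-interpolation in the absence of polynomial reproduction. In {\it Numerical Methods in Approximation Theory}, Vol.~9, Birkh\"auser, 21--39.
\item Bos, L. and Maier, U. (2002). On the asymptotics of Fekete-type points for univariate radial basis interpolation. {\it J. Approx. Theory} 119, 252--270.
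\item Boyd, J.~P. (2010). Six strategies for defeating the Runge phenomenon in Gaussian radial basis functions on a finite interval. {\it Comput. Math. Appl.} 60, 3108--3122.
\item Brownlee, R. and Light, W. (2004). Approximation orders for interpolation by surface splines to rough functions. {\it IMA J. Numer. Anal.} 24, 179--192.
\item Combes, J.~M. and Thomas, L. (1973). Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. {\it Comm. Math. Phys.} 34, 251--270.
\item Ehring, T., Vogel, M.-P. and Haasdonk, B. (2025). Escaping the native space of Sobolev kernels by interpolation. arXiv:2512.07262.
\item Floater, M.~S. and Iske, A. (1996). Multistep scattered data interpolation using compactly supported radial basis functions. {\it J. Comput. Appl. Math.} 73, 65--78.
\item Georgoulis, E.~H., Levesley, J. and Subhan, F. (2013). Multilevel sparse kernel-based interpolation. {\it SIAM J. Sci. Comput.} 35, A815--A831.
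\item Hamm, K. (2015). Approximation rates for interpolation of Sobolev functions via Gaussians and allied functions. {\it J. Approx. Theory} 189, 101--122.
\item Hangelbroek, T., Madych, W., Narcowich, F. and Ward, J.~D. (2012). Cardinal interpolation with Gaussian kernels. {\it J. Fourier Anal. Appl.} 18, 67--86.
\item Hangelbroek, T., Rieger, C. and Wright, G.~B. (2026). Kernel approximation beyond the native space -- with applications to approximation on manifolds. arXiv:2606.28564.
\item Hubbert, S. and Levesley, J. (2019). Convergence of multilevel stationary Gaussian convolution. In {\it Numerical Mathematics and Advanced Applications, ENUMATH 2017}, Springer.
\item Karvonen, T., S\"arkk\"a, S. and Tanaka, K. (2021). Kernel-based interpolation at approximate Fekete points. {\it Numer. Algorithms} 87, 445--468.
\item Larsson, E. and Schaback, R. (2024). Scaling of radial basis functions. {\it IMA J. Numer. Anal.} 44, 1130--1152.
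\item Madych, W.~R. and Nelson, S.~A. (1992). Bounds on multivariate polynomials and exponential error estimates for multiquadric interpolation. {\it J. Approx. Theory} 70, 94--114.
\item Maz'ya, V. and Schmidt, G. (1996). On approximate approximations using Gaussian kernels. {\it IMA J. Numer. Anal.} 16, 13--29.
\item Narcowich, F.~J. and Ward, J.~D. (2004). Scattered-data interpolation on $\R^n$: error estimates for radial basis and band-limited functions. {\it SIAM J. Math. Anal.} 36, 284--300.
\item Narcowich, F.~J., Ward, J.~D. and Wendland, H. (2006). Sobolev error estimates and a Bernstein inequality for scattered data interpolation via radial basis functions. {\it Constr. Approx.} 24, 175--186.
\item Platte, R.~B. (2011). How fast do radial basis function interpolants of analytic functions converge? {\it IMA J. Numer. Anal.} 31, 1578--1597.
\item Platte, R.~B. and Driscoll, T.~A. (2005). Polynomials and potential theory for Gaussian radial basis function interpolation. {\it SIAM J. Numer. Anal.} 43, 750--766.
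\item Platte, R.~B., Trefethen, L.~N. and Kuijlaars, A.~B.~J. (2011). Impossibility of fast stable approximation of analytic functions from equispaced samples. {\it SIAM Rev.} 53, 308--318.
\item Rieger, C. and Zwicknagl, B. (2010). Sampling inequalities for infinitely smooth functions, with applications to interpolation and machine learning. {\it Adv. Comput. Math.} 32, 103--129.
\item Wendland, H. (2005). {\it Scattered Data Approximation}. Cambridge University Press.
\item Wendland, H. (2010). Multiscale analysis in Sobolev spaces on bounded domains. {\it Numer. Math.} 116, 493--517.
\item Wenzel, T. (2026). Sharp inverse statements for kernel approximation: superconvergence and saturation. arXiv:2601.01808.
\item Yoon, J. (2001a). Interpolation by radial basis functions on Sobolev space. {\it J. Approx. Theory} 112, 1--18.
\item Yoon, J. (2001b). Spectral approximation orders of radial basis function interpolation on the Sobolev space. {\it SIAM J. Math. Anal.} 33, 946--958.
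\end{list}

\end{document}
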